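\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\term}[1]{{\textit{\textbf{#1}}}}
\newcommand{\Bor}{\mathcal B}
\newcommand{\Str}{\mathcal S}

\begin{document}

\title[Sequential closures]
{The Borel envelope of a $C^*$-algebra need not be weakly sequentially closed}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 1969, G.K.~Pedersen proved that the monotone sequential closure of a type~I $C^*$-algebra is closed under weak limits of sequences, so that it coincides with the $\Sigma^*$-envelope of E.B.~Davies. Whether this holds for all $C^*$-algebras was left open. We show that it does not: a separable $C^*$-algebra has this property iff it is of type~I. In fact, the CAR algebra contains a weak Cauchy sequence whose limit cannot be reached from the algebra by any transfinite iteration of strong sequential limits. It follows that the centres of the two envelopes induce different Borel structures on the spectrum of every separable algebra that is not of type~I. One step of the proof resembles a principle from the theory of minimal topologies on vector lattices, by which a countable order basis upgrades topological convergence to order convergence.
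\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Let $A$ be a $C^*$-algebra. We let $A$ act in its universal representation and write $A''$ for the enveloping von Neumann algebra. A state or representation of $A$ and its normal extension to $A''$ are denoted by the same symbol. A sequence in $A''$ converges weakly (strongly) iff it does so in every representation of $A$, and such a sequence is bounded.

There are three natural candidates for the algebra of bounded Borel elements over $A$. The \term{$\Sigma^*$-envelope} $\Sigma(A)$ is the smallest subset of $A''$ that contains $A$ and is closed under weak limits of sequences. It was introduced in \cite{Davies}, where it is shown to be a $C^*$-algebra. Replacing weak limits by strong limits gives the \term{strong sequential closure} $\Str(A)$, which is a linear subspace of $A''$. Finally, take the smallest set of self-adjoint operators that contains $A_{sa}$ and is closed under limits of bounded monotone sequences. Its complex span is the \term{Borel envelope} $\Bor(A)$. This construction goes back to \cite{Kadison}, and $\Bor(A)$ is a $C^*$-algebra by \cite{Ped69}. We have
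$$\Bor(A)\subseteq \Str(A)\subseteq \Sigma(A).$$
For $A=C(K)$ with $K$ compact and metrizable, all three consist of the bounded Borel functions on $K$. The following extension is proved in \cite{Ped69}; see also \cite[Section 6.3]{Ped79}.

\begin{theorem}\label{typeI}
If $A$ is a separable $C^*$-algebra of type~I then $\Bor(A)=\Sigma(A)$.
\end{theorem}

The problem of whether $\Bor(A)=\Sigma(A)$ in general dates from these papers; see \cite[Section 4.5]{Ped79}. To our knowledge, it has not been decided for any separable algebra outside the type~I class. We prove in Theorem~\ref{main} that the equality fails for all of them, and that already the second inclusion above is strict.

The difficulty is that no single state detects the difference. If $\pi$ is a non-degenerate representation on a separable Hilbert space, then $\pi(\Bor(A))=\pi(A)''$ by the up-down theorem \cite[Section 2.4]{Ped79}. On non-separable spaces, monotone closure can be smaller than sequential closure even for commuting operators. Blackwell \cite{Blackwell} showed that no Borel function recovers limits in probability under all measures at once. Fremlin, de Pagter and Ricker \cite{FPR} constructed a $\sigma$-complete Boolean algebra of projections that is not strongly sequentially closed. These examples do not bear on the envelopes, since their sequences converge only in selected representations. By Theorem~\ref{typeI}, no commutative example can do better.

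One step of our proof has a parallel in the work of Kandi\'c and Taylor \cite{KT}. Recall that a \term{countable order basis} of a vector lattice is a countable subset that generates it as a band. It is shown in \cite[Section 6]{KT} that, given such a basis and the countable sup property, a null sequence for the minimal topology has a subsequence that is null in unbounded order. The convergence is verified on one member of the basis at a time. Our step uses a countable family of projections and Baire category. It upgrades strong convergence to local convergence in norm, and this yields an inequality valid on all of $\Str(A)$. We then exhibit a weak limit that violates the inequality.

Two ideas are borrowed. The insertion of prescribed blocks with probabilities that tend to zero but are not summable comes from \cite{Blackwell}. Working modulo a meagre set of pure states comes from Wright's regular $\sigma$-completion \cite{Wright}.

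We now fix notation. Let $H_1,H_2,\dots$ be finite dimensional Hilbert spaces, each with a distinguished unit vector $\Omega_t$. For a finite interval $I$ of positive integers, put $H_I=\bigotimes_{t\in I}H_t$ and $\Omega_I=\bigotimes_{t\in I}\Omega_t$. We regard $B(H_I)$ as a unital subalgebra of
$$D=\bigotimes_{t\geq1}B(H_t).$$
If every $\dim H_t$ is a power of $2$ greater than $1$, then $D$ is the \term{CAR algebra}. For a unit vector $u\in H_I$, we write $[u]\in B(H_I)\subseteq D$ for the projection onto $\mathbb Cu$. We put $O_I=[\Omega_I]$, with $O_\emptyset=1$. Unit vectors $u_1,u_2,\dots$ on consecutive intervals that cover the positive integers determine a \term{product representation} of $D$, with cyclic vector $u_1\otimes u_2\otimes\cdots$. The vectors $u\otimes u_{l+1}\otimes u_{l+2}\otimes\cdots$, where $u$ is any vector on the union of the first $l$ intervals, form a dense subspace. A property holds for \term{generic} points of a Polish space if it holds outside a meagre set. For other terminology we follow \cite{Ped79}.

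\section{A weak Cauchy sequence in the CAR algebra}

The sequences in \cite{Blackwell} converge in probability only for certain measures. In this section we construct a non-commutative analogue that converges in every state.

\begin{definition}
A \term{history} is a sequence $h=(t_1,\rho_1,\dots,t_m,\rho_m)$, where $m\geq1$, the integers $t_j$ satisfy $t_j\geq t_{j-1}+2$ with $t_0=0$, and $\rho_j\in N(t_{j-1},t_j)$. Here $N(s,t)$ is a fixed finite $\frac1t$-net in the set of unit vectors of $H_{(s,t)}$ orthogonal to $\Omega_{(s,t)}$. We write $|h|=m$, $t(h)=t_m$ and $h|j=(t_1,\rho_1,\dots,t_j,\rho_j)$.
\end{definition}

We choose the spaces $H_t$ by recursion. Once $H_1,\dots,H_{t-1}$ are known, we fix the nets $N(s,t)$. There are then finitely many histories with $t(h)=t$. Let $H_t$ be a space, of dimension a power of $2$, that contains an orthonormal family
$$\Omega_t,\qquad w_t,\qquad e_h\quad (t(h)=t).$$
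From now on, $D$ is the resulting copy of the CAR algebra.

Fix a history $h$ and $1\leq j\leq |h|$. The vectors
$$\alpha_j=\Omega_{(t_{j-1},t_j)}\otimes e_{h|j}\qquad\text{and}\qquad \beta_j=\rho_j\otimes e_{h|j}$$
are orthonormal in $H_{(t_{j-1},t_j]}$. Define
$$v_j=\frac{\sqrt j\,\alpha_j+\beta_j}{\sqrt{j+1}},\qquad v_j'=\frac{\alpha_j-\sqrt j\,\beta_j}{\sqrt{j+1}},\qquad M_j=[v_j]-\frac1j[v_j'].$$
These objects depend only on $h|j$, which we suppress from the notation. The operator $M_j$ is a self-adjoint contraction supported on the span of $\alpha_j$ and $\beta_j$. It fixes $v_j$, and $\langle M_j\beta_j,\beta_j\rangle=0$. Hence $b_h:=M_1\otimes\cdots\otimes M_{|h|}$ satisfies
\begin{equation}\label{corner}
(1-[\alpha_j])\,b_h\,(1-[\alpha_j])=0\qquad(1\leq j\leq|h|).
\end{equation}
Put $v_h=v_1\otimes\cdots\otimes v_{|h|}$. For $J\subseteq\{1,\dots,|h|\}$, let $v_{h,J}$ be obtained from $v_h$ by replacing $v_j$ with $v_j'$ for every $j\in J$. Then
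\begin{equation}\label{spectral}
b_h=\sum_J c_J[v_{h,J}],\qquad\text{where } c_J=\prod_{j\in J}\Bigl(-\frac1j\Bigr).
\end{equation}

For $n\geq t(h)$ put $E_{h,n}=[e_h]\,O_{(t(h),n]}$. For fixed $n$ these projections are pairwise orthogonal. Indeed, if $h\neq g$ and $t(h)\leq t(g)\leq n$, then $E_{h,n}$ and $E_{g,n}$ prescribe orthogonal vectors at the position $t(g)$. Define
\begin{equation}\label{an}
a_n=\sum_{t(h)\leq n}b_h\,O_{(t(h),n]}\in B(H_{(0,n]}).
\end{equation}
The term indexed by $h$ is a self-adjoint contraction supported under $E_{h,n}$. Therefore $a_n$, and every partial sum of \eqref{an}, is a self-adjoint contraction.

\begin{theorem}\label{converges}
The sequence $(a_n)$ converges weakly in $D''$.
\end{theorem}

\begin{proof}
Let $O_s=\inf_t O_{(s,t]}\in D''$. These projections increase with $s$, and $O_s$ commutes with $B(H_{(0,s]})$, so $O=\sup_sO_s$ is central. If $O_s\xi=\xi$, then the terms of \eqref{an} with $t(h)>s$ annihilate $\xi$, and $a_n\xi=a_s\xi$ for $n\geq s$. Thus $(a_n)$ converges strongly on the range of $O$. By polarization, it remains to prove that $\langle a_n\xi,\xi\rangle$ converges for each unit vector $\xi$ with $O\xi=0$.

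Fix $\eta>0$. Since $O_s\xi=0$ for all $s$, we can choose integers $0=f(0)<f(1)<\cdots$ such that
$$W_j:=O_{(f(j-1),f(j)]}\quad\text{satisfies}\quad\|W_j\xi\|\leq 2^{-j}\eta\qquad(j\geq1).$$
Given $n$ and a history $h$ with $t(h)\leq n$, we adopt the convention $t_{|h|+1}=n+1$. We call $h$ \emph{$n$-regular} if $t_j\leq f(j)$ for all $1\leq j\leq |h|+1$.

\emph{Claim 1}: The histories that are not $n$-regular contribute at most $2\eta$ in absolute value to $\langle a_n\xi,\xi\rangle$.

Let $a_{n,j}$ be the sum of those terms of \eqref{an} for which $j$ is the first index with $t_j>f(j)$. For such a term, $(f(j-1),f(j)]\subseteq(t_{j-1},t_j)$. If $j\leq|h|$, then $[\alpha_j]\leq W_j$ and \eqref{corner} applies. If $j=|h|+1$, then $E_{h,n}\leq W_j$. In both cases the compression of the term by $1-W_j$ vanishes. Hence
$$a_{n,j}=W_ja_{n,j}+(1-W_j)a_{n,j}W_j,$$
and so $|\langle a_{n,j}\xi,\xi\rangle|\leq2\|W_j\xi\|$. Summing over $j$ proves the claim.

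For a finite set $J$ of positive integers, let
$$Q_n^J=\sum_h\,[v_{h,J}]\,O_{(t(h),n]},$$
the sum being over the $n$-regular $h$ with $J\subseteq\{1,\dots,|h|\}$. For fixed $n$, the $Q_n^J$ are pairwise orthogonal projections. By \eqref{spectral}, the $n$-regular histories contribute
\begin{equation}\label{regular}
\sum_Jc_J\|Q_n^J\xi\|^2
\end{equation}
to $\langle a_n\xi,\xi\rangle$. Let $m(n)$ be the least $m\geq0$ with $f(m+1)>n$. Then $m(n)\to\infty$, and every $n$-regular history has length at least $m(n)$.

\emph{Claim 2}: If $m(n)\geq\max(J\cup\{1\})$ and $n'>n$, then
$$\|(1-Q_n^J)Q_{n'}^J\|\leq m(n)^{-1/2}.$$

We compute this norm on $H_{(0,n']}$. The range of $Q_{n'}^J$ has the orthonormal basis $u_g=v_{g,J}\otimes\Omega_{(t(g),n']}$, where $g$ runs over the $n'$-regular histories. Fix $g$, and let $k$ be the number of its times $t_1,\dots,t_{|g|}$ that do not exceed $n$. Then $n<t_{k+1}\leq f(k+1)$. It follows that $k\geq m(n)$, that $J\subseteq\{1,\dots,k\}$, and that $g|k$ is $n$-regular.

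If $k=|g|$, then $Q_n^Ju_g=u_g$. Otherwise $u_g$ has $v_{k+1}$ as a tensor factor. If we delete the $\beta_{k+1}$-component of this factor, the resulting vector begins with $v_{g|k,J}\otimes\Omega_{(t_k,n]}$, so it lies in the range of $Q_n^J$. Hence
$$\|(1-Q_n^J)u_g\|\leq(k+2)^{-1/2}\leq m(n)^{-1/2}.$$
Moreover, in this case $t(g)>n$, so $Q_n^J$ commutes with $E_{g,n'}$, and $(1-Q_n^J)u_g$ lies in the range of $E_{g,n'}$. The vectors $(1-Q_n^J)u_g$ are therefore pairwise orthogonal, and the claim follows.

Taking adjoints in Claim 2, we get $\|Q_{n'}^J\xi\|\leq\|Q_n^J\xi\|+m(n)^{-1/2}$ for all large $n$ and all $n'>n$. Thus $\limsup_n\|Q_n^J\xi\|\leq\liminf_n\|Q_n^J\xi\|$, and each term of \eqref{regular} converges. For any $l$, the sets $J\not\subseteq\{1,\dots,l\}$ have $|c_J|\leq\frac1l$, so together they contribute at most $\frac1l$ in absolute value. Hence \eqref{regular} converges. By Claim 1, the upper and lower limits of $\langle a_n\xi,\xi\rangle$ differ by at most $4\eta$. Since $\eta$ was arbitrary, the proof is complete.
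\end{proof}

Let $x\in\Sigma(D)$ be the weak limit of $(a_n)$. We compute $x$ in two families of product representations.

Let $\mathcal H$ be the set of infinite sequences $h=(t_1,\rho_1,t_2,\rho_2,\dots)$ such that every $h|m$ is a history. For $h\in\mathcal H$, let $\pi_h$ be the product representation with cyclic vector $\xi_h=v_1\otimes v_2\otimes\cdots$.

For each non-empty finite interval $I$, fix a countable dense set $R_I$ of unit vectors in $H_I$, with $w_t\in R_{\{t\}}$. A \term{string} is a sequence of vectors $u_k\in R_{I_k}$, where $I_1,I_2,\dots$ are consecutive intervals and $1\in I_1$. Let $\mathcal T$ be the set of infinite strings. For $\tau=(u_k)\in\mathcal T$, let $\pi_\tau$ be the product representation with cyclic vector $\xi_\tau=u_1\otimes u_2\otimes\cdots$.

Both $\mathcal H$ and $\mathcal T$ are sets of branches of countable trees without terminal nodes. They are Polish spaces, with the cylinders determined by finite initial segments as basic open sets.

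\begin{proposition}\label{values}
The operator $x$ has the following properties:
\begin{enumerate}
\item[(i)] $\pi_h(x)\xi_h=\xi_h$ for every $h\in\mathcal H$;
\item[(ii)] $\pi_\tau(x)=0$ for generic $\tau\in\mathcal T$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $t_m\leq n<t_{m+1}$ with $m\geq1$. Let $\zeta$ be obtained from $\xi_h$ by deleting the $\beta_{m+1}$-component of $v_{m+1}$. Both $E_{h|m,n}$ and $b_{h|m}$ fix $\zeta$, so $\pi_h(a_n)\zeta=\zeta$. Hence $\|\pi_h(a_n)\xi_h-\xi_h\|\leq2(m+2)^{-1/2}$, which tends to zero.

(ii) The projection $[w_n]$ is orthogonal to every $E_{h,n}$, so $a_n[w_n]=0$. A generic $\tau$ has infinitely many entries of the form $w_n$. For such $\tau$, every vector $\zeta=u\otimes u_{l+1}\otimes u_{l+2}\otimes\cdots$ satisfies $\pi_\tau(a_n)\zeta=0$ for infinitely many $n$. Therefore $\pi_\tau(x)\zeta=0$, and these vectors are dense.
\end{proof}

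\section{Testing strong convergence on a countable basis}

We show in this section that an element of $\Str(D)$ cannot have both properties in Proposition~\ref{values}. For $y\in D''$ define
$$\|y\|_*=\inf\{r\geq0:\ \|\pi_\tau(y)\|\leq r\text{ for generic }\tau\in\mathcal T\}.$$
This is a submultiplicative seminorm dominated by the norm. It equals the norm on $D$, because $D$ is simple.

For $\zeta\in H_{(0,t]}$, let $r_\zeta\in B(H_{(0,t]})$ be the operator $u\mapsto\langle u,\Omega_{(0,t]}\rangle\zeta$, and put
$$|y|_\zeta=\|yr_\zeta\|_*.$$
This is a seminorm in $y$ and also in $\zeta$, and $|y|_\zeta\leq\|y\|_*\|\zeta\|$. If $\|\zeta\|=1$, then $|y|_\zeta=\|y[\zeta]\|_*$. In particular, for unit vectors $\zeta$ and $\zeta'$ on consecutive intervals,
\begin{equation}\label{monotone}
|y|_{\zeta\otimes\zeta'}\leq|y|_\zeta.
\end{equation}

The countably many projections determined by finite strings are analogous to an order basis. To motivate the next lemma, recall from \cite{BT} that a bounded sequence in $C(K)$ is order null iff, for each $\eta>0$, every non-empty open set contains a non-empty open set on which the sequence is eventually bounded by $\eta$. The lemma says that strongly null sequences have the corresponding property for $\|\cdot\|_*$.

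\begin{lemma}\label{local}
Let $(y_n)$ be a sequence of contractions in $\Str(D)$ that converges strongly to zero. Let $\zeta\in H_{(0,s]}$ be a unit vector, where $s\geq1$, and let $\eta>0$. Then there are $t>s$ and a unit vector $\rho\in H_{(s,t]}$ such that $\limsup_n|y_n|_{\zeta\otimes\rho}\leq\eta$.
\end{lemma}

\begin{proof}
For $a,y\in D$, the function $\tau\mapsto\langle\pi_\tau(ay)\xi_\tau,\xi_\tau\rangle$ is continuous. It is therefore Borel for $a\in D$ and $y\in\Str(D)$. The supremum of its modulus, over $a$ in a countable dense subset of the unit ball of $D$, is $\|\pi_\tau(y)\xi_\tau\|$. Thus the sets
$$Z_N=\bigl\{\tau\in\mathcal T:\ \|\pi_\tau(y_n)\xi_\tau\|\leq\tfrac\eta2\text{ for all }n\geq N\bigr\}$$
are Borel, and they cover $\mathcal T$.

Choose $u_1\in R_{(0,s]}$ with $\|u_1-\zeta\|\leq\frac\eta2$. By Baire's theorem, some $Z_N$ is comeagre in the cylinder of a string $\sigma=(u_1,\dots,u_k)$ with $k\geq2$. Let $\sigma$ end at $t$, and put $\rho=u_2\otimes\cdots\otimes u_k$.

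Let $\sigma'$ be a finite string that ends at some $t'>t$, and let $u\in R_{(t,t']}$. Replacing the initial segment $\sigma'$ by $(u_1,\dots,u_k,u)$ is a homeomorphism from the cylinder of $\sigma'$ onto an open subset of the cylinder of $\sigma$. There are only countably many such replacements. Hence, for generic $\tau$, every $\tau'$ obtained from $\tau$ in this way belongs to $Z_N$.

Since $\tau$ and $\tau'$ have a common tail, we may identify $\pi_{\tau'}$ with $\pi_\tau$. The vectors $\xi_{\tau'}$ are then dense in the unit sphere of the range of $\pi_\tau([u_1\otimes\rho])$. We conclude that $|y_n|_{u_1\otimes\rho}\leq\frac\eta2$ for $n\geq N$, and so $|y_n|_{\zeta\otimes\rho}\leq\eta$ for $n\geq N$.
\end{proof}

For $h\in\mathcal H$, the numbers $|y|_{v_{h|m}}$ decrease with $m$ by \eqref{monotone}. Their limit $|y|_h$ is a seminorm in $y$, and $|y|_h\leq\|y\|_*$.

\begin{proposition}\label{upgrade}
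Let $(y_n)$ be a sequence in $\Str(D)$ that converges strongly to zero. Then $|y_n|_h\to0$ for generic $h\in\mathcal H$.
\end{proposition}

\begin{proof}
We may assume that $\|y_n\|\leq1$. Fix $\eta>0$ and a history $g$ of length $k$. We will extend $g$ to a history $h$ with
\begin{equation}\label{goal}
\limsup_n|y_n|_{v_h}\leq3\eta.
\end{equation}
This shows that $\limsup_n|y_n|_h\leq3\eta$ for all $h$ in a dense open subset of $\mathcal H$, and the proposition follows by letting $\eta$ run through a null sequence.

Choose $m>k$ with $\frac{k+1}{m+1}\leq\eta^2$. We define $t_j$ and $\rho_j$ for $j=k+1,\dots,m$ in turn. Suppose that $h|(j-1)$ has been defined, and put
$$\zeta_j=v_g\otimes\alpha_{k+1}\otimes\cdots\otimes\alpha_{j-1}\in H_{(0,t_{j-1}]},$$
so that $\zeta_{k+1}=v_g$. Write $w=w_{t_{j-1}+1}$. Lemma~\ref{local}, applied to $\zeta_j\otimes w$, gives a unit vector $\rho$ on an interval ending at some $t$ such that
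$$\limsup_n|y_n|_{\zeta_j\otimes w\otimes\rho}\leq\frac\eta m.$$
Take $t_j>\max\{t,m/\eta\}$. The unit vector $w\otimes\rho\otimes\Omega_{(t,t_j)}$ is orthogonal to $\Omega_{(t_{j-1},t_j)}$, so it is within $\eta/m$ of some $\rho_j\in N(t_{j-1},t_j)$. By \eqref{monotone},
\begin{equation}\label{branch}
\limsup_n|y_n|_{\zeta_j\otimes\rho_j}\leq\frac{2\eta}m.
\end{equation}
This defines a history $h$ of length $m$, and with it $\zeta_{m+1}$.

Expand $v_h$ according to the first $j>k$ at which the $\beta_j$-component is taken:
$$v_h=\sum_{j=k+1}^m\lambda_j\,\zeta_j\otimes\beta_j\otimes v_{j+1}\otimes\cdots\otimes v_m+\lambda\,\zeta_{m+1}.$$
Here $0\leq\lambda_j\leq1$ and
$$\lambda^2=\prod_{j=k+1}^m\frac j{j+1}=\frac{k+1}{m+1}\leq\eta^2.$$
Since $\beta_j=\rho_j\otimes e_{h|j}$, the triangle inequality together with \eqref{monotone} and \eqref{branch} gives \eqref{goal}.
\end{proof}

\begin{theorem}\label{inequality}
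If $y\in\Str(D)$, then $\|\pi_h(y)\xi_h\|\leq\|y\|_*$ for generic $h\in\mathcal H$.
\end{theorem}

\begin{proof}
Let $\mathcal G$ be the set of those $y\in\Str(D)$ for which $\|\pi_h(y)\xi_h\|\leq|y|_h$ for generic $h$. It suffices to show that $\mathcal G=\Str(D)$.

If $y\in D$, then for all $h$ and $m$,
$$\|\pi_h(y)\xi_h\|=\|\pi_h(y[v_{h|m}])\xi_h\|\leq\|y[v_{h|m}]\|=|y|_{v_{h|m}}.$$
Thus $D\subseteq\mathcal G$. Now suppose that $y_n\in\mathcal G$ and $y_n\to y$ strongly. For generic $h$, the defining inequality holds for every $y_n$, and $|y-y_n|_h\to0$ by Proposition~\ref{upgrade}. For such $h$,
$$\|\pi_h(y)\xi_h\|=\lim_n\|\pi_h(y_n)\xi_h\|\leq\lim_n|y_n|_h=|y|_h.$$
Hence $\mathcal G$ is closed under strong limits of sequences.
\end{proof}

\section{Sequential closures and type I algebras}

Combining the last two sections, we obtain the answer for the CAR algebra.

\begin{theorem}\label{CAR}
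Neither $x$ nor its central support $z_0$ in $D''$ belongs to $\Str(D)$. In particular, the CAR algebra contains a sequence of self-adjoint contractions that converges weakly to an operator outside its Borel envelope.
\end{theorem}

\begin{proof}
By Proposition~\ref{values}, $\|x\|_*=0$ and $\pi_h(x)\xi_h=\xi_h$ for all $h\in\mathcal H$. A normal representation that annihilates $x$ also annihilates $z_0$, and $z_0x=x$. Hence $\|z_0\|_*=0$ and $\pi_h(z_0)\xi_h=\xi_h$ for all $h$. Both operators therefore violate the conclusion of Theorem~\ref{inequality}.
\end{proof}

To pass to other algebras we use Glimm's theorem \cite{Glimm} in the form of \cite[Theorem 6.7.3]{Ped79}: if $A$ is separable and not of type~I, then there are a $C^*$-subalgebra $B\subseteq A$ and a closed projection $q\in A''$ commuting with $B$ such that $qAq=qB$ and $qB$ is isomorphic to the CAR algebra. For separable $A$, closedness of $q$ means that $1-q$ is the strong limit of an increasing sequence in $A_+$.

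\begin{theorem}\label{main}
Let $A$ be a separable $C^*$-algebra. TFAE:
\begin{enumerate}
\item[(i)] $A$ is of type~I;
\item[(ii)] $\Bor(A)=\Sigma(A)$;
\item[(iii)] $\Str(A)=\Sigma(A)$;
\item[(iv)] Every central projection of $\Sigma(A)$ belongs to $\Str(A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) is Theorem~\ref{typeI}, and (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) is immediate.

(iv)$\Rightarrow$(i): Suppose that $A$ is not of type~I, and take $B$ and $q$ as above. Let $\iota\colon D\to qB$ be an isomorphism, and define a completely positive contraction $\theta\colon A\to D$ by $\theta(a)=\iota^{-1}(qaq)$. We use the same letters for the normal extensions $\iota\colon D''\to A''$ and $\theta\colon A''\to D''$. By the inequality $\theta(y)^*\theta(y)\leq\theta(y^*y)$, the map $\theta$ preserves strong convergence of sequences. Hence
\begin{equation}\label{down}
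\theta(\Str(A))\subseteq\Str(D).
\end{equation}

Choose $d_n\in A_+$ with $d_n\uparrow1-q$. Then $\theta(d_n)=0$, so $\theta(1-q)=0$. By the Cauchy--Schwarz inequality, $\theta(qy)=\theta(y)$ for all $y\in A''$. If $c\in D$ and $\iota(c)=qb$ with $b\in B$, we obtain $\theta(\iota(c))=\theta(b)=c$. By normality, $\theta\iota$ is the identity on $D''$. In particular $\iota$ is injective, so it is an isomorphism of $D''$ onto the weak closure $qA''q$ of $qAq$.

Since $qb$ is the strong limit of $b-d_nb$, we have $\iota(D)\subseteq\Sigma(A)$. Hence $\iota(x)=\lim_n\iota(a_n)$ lies in $\Sigma(A)$. Let $z$ be the central support of $\iota(x)$ in $A''$. If $(c_k)$ is dense in the unit ball of $A$, then $z$ is the support projection of
$$y=\sum_{k=1}^\infty2^{-k}c_k\,\iota(x)^2c_k^*\in\Sigma(A).$$
Thus $z=\lim_ny^{1/n}$ is a central projection of $\Sigma(A)$.

The central support of $\iota(x)$ in the corner $qA''q$ is $qz$. Therefore $qz=\iota(z_0)$, and $\theta(z)=\theta(qz)=z_0$. By \eqref{down} and Theorem~\ref{CAR}, $z\notin\Str(A)$.
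\end{proof}

Each central projection $z$ of $A''$ determines the subset $\{\pi:\pi(z)=1\}$ of the spectrum of $A$. In \cite{Davies} the spectrum is given the Borel structure that comes from the centre of $\Sigma(A)$, whereas \cite[Section 4.7]{Ped79} uses the centre of $\Bor(A)$.

\begin{corollary}
For a separable $C^*$-algebra $A$, these two Borel structures on the spectrum agree iff $A$ is of type~I.
\end{corollary}

\begin{proof}
By Choquet's theorem, every state is the barycentre of a probability measure on the pure states. By dominated convergence, the barycentric formula extends from $A$ to $\Sigma(A)$. So distinct central projections of $\Sigma(A)$ determine distinct subsets of the spectrum. Now apply Theorem~\ref{main}.
\end{proof}

\begin{remark}
As a function on the state space of $D$, the operator $x$ is affine and of the first Baire class. Thus the failure in Theorem~\ref{CAR} occurs at the first step of the transfinite construction of $\Sigma(D)$. Our argument does not distinguish monotone limits from strong limits, and we do not know whether $\Bor(A)=\Str(A)$ for every separable $A$.
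\end{remark}

\section{Sequential completeness of minimal topologies}

We close with the vector lattice counterpart of the problem. Aliprantis and Burkinshaw asked whether the order intervals of a $\sigma$-order complete vector lattice are sequentially complete in every Hausdorff $\sigma$-Fatou topology \cite[Open Problem 4.2]{AB78}. In \cite[Section 3]{Taylor} this question is restated, and it is asked in particular whether the minimal topology of a universally $\sigma$-complete vector lattice is sequentially complete. Both answers are negative. The phenomenon is that of \cite{Blackwell} and \cite{FPR}, and only the translation is ours.

\begin{example}
Let $\mathcal M$ be the set of Borel probability measures $\mu$ on $\{0,1\}^{\mathbb N}$ under which the coordinate functions converge in probability to a constant $c(\mu)$. The theorem of \cite{Blackwell} states that no Borel function equals $c(\mu)$ $\mu$-almost everywhere for every $\mu\in\mathcal M$.

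Let $Y=\prod_{(\mu,\gamma)\in\mathcal M\times\omega_1}L_0(\mu)$, with the product of the topologies of convergence in measure. Let $X\subseteq Y$ consist of the families that are represented by a single real Borel function at all but countably many indices. Then $X$ is a sublattice that contains every factor, so it is order dense. It also contains the supremum of each of its sequences that is order bounded in $Y$: take the pointwise supremum of the Borel representatives, and replace infinite values by zero. Hence $X$ is $\sigma$-order complete and laterally $\sigma$-complete. The relative topology on $X$ is Hausdorff, Lebesgue and unbounded. It is therefore Fatou, and it is minimal by \cite[Theorem 1.1]{KT}.

The coordinate functions form a sequence in the order interval $[0,1]$ of $X$, and this sequence converges in $Y$ to the family $(c(\mu))$. Since each $\mu$ occurs at uncountably many indices, Blackwell's theorem shows that the limit is not in $X$. So $[0,1]$ is not sequentially complete.
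\end{example}

\end{document}
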